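\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{CP}{Constructibility Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title{Stability thresholds are not constructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension at least two, the $\alpha$-invariant and the $\delta$-invariant take infinitely many values in a single smooth family of canonically polarised manifolds.
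\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the behaviour of the $\alpha$-invariant and of the $\delta$-invariant in algebraic families.

Let $X$ be a complex projective manifold and let $M$ be an ample $\Q$-divisor on $X$. The number $\alpha(X,M)$ measures the worst singularities of effective $\Q$-divisors in the class of $M$. The number $\delta(X,M)$, also called the stability threshold, measures the singularities of averages over bases of sections. Both are infima over divisors in all the linear systems $|mM|$ at once, so there is no formal reason for them to be generically constant in a family. For Fano varieties, this generic constancy, in the range where the thresholds are at most $1$, is the key to the openness of K-semistability. We study it for other polarisations.

We prove that:
\begin{enumerate}[\normalfont (i)]
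\item there is a smooth family of polarised rational surfaces on which neither threshold is constant over any non-empty Zariski open set,
\item the same happens for canonically polarised manifolds of every dimension at least two.
\end{enumerate}

\medskip

\noindent{\sc Some history of the problem}

\medskip

The $\alpha$-invariant was introduced analytically by Tian \cite{Tia87}, and Demailly identified it with an infimum of log canonical thresholds \cite[Appendix A]{CS08}. The $\delta$-invariant was introduced by Fujita and Odaka \cite{FO18} and developed for arbitrary polarisations by Blum and Jonsson \cite{BJ20}. By \cite{Zha24} it is the optimal constant in a Moser--Trudinger inequality.

Blum and Liu \cite{BL22} proved that both thresholds are lower semicontinuous in the Zariski topology, for every polarised family with klt fibres. This still allows a threshold to drop on countably many subvarieties of the base, by smaller and smaller amounts. Thus their theorem leaves the following question.

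\begin{CP}
Let $\mathcal X\to\Sigma$ be a smooth projective family with a relatively ample line bundle $M$. Are the functions $\sigma\mapsto\alpha(X_\sigma,M_\sigma)$ and $\sigma\mapsto\delta(X_\sigma,M_\sigma)$ constructible? In particular, do they take only finitely many values?
\end{CP}

The answer is positive for curves, where the thresholds depend only on the degree. For families of log Fano pairs, Blum, Liu and Xu \cite{BLX22} proved that $\min\{\alpha,1\}$ and $\min\{\delta,1\}$ are constructible, and the results of \cite{LXZ22} extend the range for $\delta$ up to $\frac{n+1}{n}$ in dimension $n$. These proofs rest on the boundedness of complements, which is a feature of the Fano case. To our knowledge, the problem has been open for general polarisations in all dimensions $n\geq2$.

\medskip

\noindent{\sc Main results}

\medskip

We answer the problem in the negative, even for the canonical polarisation.

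\begin{thmA}\label{thm:A}
Let $n\geq2$. There exist a smooth projective morphism $\mathcal X\to\Sigma$ onto a smooth irreducible variety, whose fibres $X_\sigma$ are manifolds of dimension $n$ with ample canonical class $M_\sigma\coloneqq K_{X_\sigma}$, and irrational numbers $\alpha_0,\delta_0\in\Q(\sqrt{15})$, with the following properties.
\begin{enumerate}[\normalfont (a)]
\item For all $\sigma\in\Sigma$ we have $\alpha(X_\sigma,M_\sigma)\leq\alpha_0$ and $\delta(X_\sigma,M_\sigma)\leq\delta_0$. Both are equalities when $\sigma$ is very general.
\item The set of points $\sigma$ for which both inequalities are strict is Zariski dense in $\Sigma$.
\item On every non-empty Zariski open subset of $\Sigma$ each of the two thresholds takes infinitely many values, and these accumulate at $\alpha_0$ and $\delta_0$ respectively.
\end{enumerate}
\end{thmA}

Consequently, the loci $\{\alpha\geq\alpha_0\}$ and $\{\delta\geq\delta_0\}$ are not Zariski open. Moreover, neither threshold satisfies the ascending chain condition on canonically polarised manifolds of fixed dimension and volume.

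The manifolds in Theorem \ref{thm:A} are built from double covers of the rational surfaces in our second result.

\begin{thmA}\label{thm:B}
There exist a smooth projective family $\mathcal Y\to U$ of rational surfaces of Picard number $11$ over a smooth irreducible variety, a relatively ample $\Q$-divisor $L$ on $\mathcal Y$, and irrational numbers $\alpha_0,\delta_0\in\Q(\sqrt{15})$, such that the polarised surfaces $(Y_t,L)$ have properties \textup{(a)--(c)} of Theorem \ref{thm:A}.
\end{thmA}

The surfaces $Y_t$ are explicit: we resolve the $E_8$ point of the del Pezzo surface $y^2=x^3+z^5w$ and blow up two further points. The polarisation depends on a small rational number $\eps$, and in Theorem \ref{thm:B} we have
$$\alpha_0=\frac1{2\sqrt{15}-135\eps}.$$

We do not settle the remaining case for Fano varieties, in which the thresholds exceed the bounds in \cite{BLX22,LXZ22}. Our construction starts from an ample class orthogonal to the canonical class, and a Fano variety has no such class.

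\medskip

\noindent{\sc Related work}

\medskip

The closest earlier result is due to Lesieutre \cite{Les14}. He found an $\R$-divisor on blowups of $\pr^2$ at ten points which is nef for very general points, but not nef over countably many divisors in the parameter space. His class is an eigenvector of a Cremona isometry, and we use the same device. Pan and Shen \cite{PS13} deduced from his example that volumes of $\R$-divisors can jump over a Zariski dense set. In these examples the divisor has irrational coefficients and is not ample, whereas a threshold is attached to an ample line bundle. That rational data can produce irrational classes on the boundary of a cone goes back to Cutkosky \cite{Cut86}.

Our control of $(-2)$-curves by restriction to an anticanonical curve is the classical method of periods \cite{Loo81,Har85}. Theorem \ref{thm:nef}(a) below is a ten-point counterpart of the description in \cite{LSX26b} of the nef cone of a non-generic Sakai surface as a chamber for a finite Weyl group. The local estimates in Section \ref{sec:lct} are of the kind used to compute $\alpha$-invariants of Du Val del Pezzo surfaces, see for instance \cite{CK14}.

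Since $\alpha_0$ is irrational, no effective $\Q$-divisor computes the $\alpha$-invariant of a very general fibre in Theorem \ref{thm:A}. The failure of the $\alpha$-invariant to stabilise at a finite level was already shown in \cite{Jin24}, while on Fano varieties with $\alpha\leq1$ the infimum is attained \cite{Bir21}.

\medskip

\noindent{\sc Why does the example exist?}

\medskip

Let $E$ be the trivalent curve of the $E_8$ configuration on $Y_t$. The polarisation $L$ and the curve $E$ are both orthogonal to the canonical class. As $s$ grows, the positive part of $L-sE$ moves towards an irrational class $\xi$ of square zero. This class is nef on the very general fibre, but it is negative on an infinite sequence of roots, each of which becomes effective over a divisor in the base. On those fibres $\xi$ is big, so the pseudoeffective threshold of $E$ and the integral of $\vol(L-sE)$ both go up.

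This alone says nothing about $\alpha$ and $\delta$, which are infima over all valuations. The role of the $E_8$ configuration is to make $E$ so much worse than its competitors that it computes both thresholds on every fibre. The margin is large enough to survive a double cover.

\medskip

\noindent{\sc Plan of the paper}

\medskip

We build the family in Section \ref{sec:family} and determine in Section \ref{sec:nef} how the nefness of $\xi$ varies. The invariants of $E$ are computed in Section \ref{sec:volumes}, and in Section \ref{sec:lct} we show that $E$ is optimal. Section \ref{sec:proofs} puts these results together.

\section{Preliminaries}

All varieties are defined over $\C$. A point is \emph{very general} if it lies outside a countable union of proper closed subsets.

\subsection{Thresholds}

Let $X$ be a projective manifold of dimension $n$ and let $M$ be an ample $\Q$-divisor on $X$. We set
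$$\alpha(X,M)\coloneqq\inf\{\lct(X,D)\mid 0\leq D\sim_\Q M\}.$$
If $mM$ is integral and $s_1,\dots,s_N$ is a basis of $H^0(X,mM)$, then the divisor $\frac1{mN}\sum_i\operatorname{div}(s_i)$ is said to be of \emph{$m$-basis type}. Let $\delta_m(X,M)$ be the infimum of the log canonical thresholds of all such divisors. Then
$$\delta(X,M)\coloneqq\lim_{m\to\infty}\delta_m(X,M),$$
where $m$ runs over the integers for which $mM$ is integral; the limit exists by \cite{BJ20}. Replacing $M$ by $kM$ divides both thresholds by $k$.

For a prime divisor $E$ on $X$ we set
$$T(M;E)\coloneqq\sup\{s\mid M-sE\text{ is big}\},\quad S(M;E)\coloneqq\frac1{M^n}\int_0^\infty\vol(M-sE)\,ds.$$
Clearly $S(M;E)\leq T(M;E)$, and $T(M;E)$ is the supremum of $\ord_ED$ over all effective $D\sim_\Q M$. If $S_m(M;E)$ is the maximum of $\ord_ED$ over all divisors $D$ of $m$-basis type, then $S_m(M;E)$ tends to $S(M;E)$ by \cite[Section 3]{BJ20}.

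We quote two results. The first is a special case of \cite[Theorem B]{BL22}.

\begin{thm}\label{thm:lsc}
Let $\mathcal X\to\Sigma$ be a smooth projective morphism with connected fibres onto a smooth variety, and let $M$ be a relatively ample $\Q$-divisor. For every $c\in\R$ the sets
$$\{\sigma\in\Sigma\mid\alpha(X_\sigma,M_\sigma)>c\}\quad\text{and}\quad\{\sigma\in\Sigma\mid\delta(X_\sigma,M_\sigma)>c\}$$
are Zariski open.
\end{thm}

The second is \cite[Proposition 8.11]{KP17} for $\alpha$ and \cite[Theorem 1.2]{Zhu20} for $\delta$. It is needed only to pass from surfaces to higher dimensions.

\begin{thm}\label{thm:product}
Let $(X_1,M_1)$ and $(X_2,M_2)$ be polarised manifolds. Then
$$\alpha(X_1\times X_2,M_1\boxtimes M_2)=\min\{\alpha(X_1,M_1),\alpha(X_2,M_2)\},$$
and the same formula holds for $\delta$.
\end{thm}

The next lemma is how we will recognise an optimal divisor.

\begin{lem}\label{lem:criterion}
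Let $(X,M)$ be a polarised manifold, let $E$ be a prime divisor on $X$, and let $0<\kappa_0<S(M;E)$. Assume that every effective $\Q$-divisor $D\sim_\Q M$ satisfies
$$\lct(X,D)\geq\frac1{\max\{\ord_ED,\kappa_0\}}.$$
Then $\alpha(X,M)=1/T(M;E)$ and $\delta(X,M)=1/S(M;E)$.
\end{lem}

\begin{proof}
We always have $\lct(X,D)\leq1/\ord_ED$. Taking the infimum over all $D$ and using $\kappa_0<T(M;E)$ gives the first equality. For large $m$ we have $\kappa_0<S_m(M;E)$, so taking the infimum over divisors of $m$-basis type gives $\delta_m(X,M)=1/S_m(M;E)$. Now let $m$ tend to infinity.
\end{proof}

\subsection{Surfaces}

We collect some standard facts.

\begin{lem}\label{lem:positivecone}
Let $Y$ be a smooth projective surface and let $H$ be a nef class with $H^2>0$. Set
$$\mathcal C\coloneqq\{\zeta\in N^1(Y)_\R\mid\zeta^2\geq0,\ \zeta\cdot H\geq0\}.$$
Any two classes in $\mathcal C$ have non-negative intersection. Every $\zeta\in\mathcal C$ is pseudoeffective and satisfies $\vol(\zeta)\geq\zeta^2$, and this inequality is strict if $\zeta$ is not nef.
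\end{lem}

\begin{proof}
The first statement is a consequence of the Hodge index theorem, and the pseudoeffectivity follows from Riemann--Roch. If $\zeta=P+N$ is the Zariski decomposition, then $\vol(\zeta)=P^2=\zeta^2-N^2$, and $N^2<0$ unless $N=0$.
\end{proof}

The following statement is well known; it is the case of \cite[Lemma 2.5]{LSX26a} in which the boundary is an anticanonical curve.

\begin{lem}\label{lem:negative}
Let $Y$ be a smooth projective surface with an irreducible curve $\Gamma\in|{-}K_Y|$, and let $C\neq\Gamma$ be an irreducible curve with $C^2<0$. Then either $C^2=-1$ and $C\cdot\Gamma=1$, or $C^2=-2$ and $C\cap\Gamma=\emptyset$.
\end{lem}

Finally, we use two tests for log canonicity: \cite[Proposition 9.5.13]{Laz04} and inversion of adjunction \cite[Theorem 5.50]{KM98}.

\begin{lem}\label{lem:lc}
Let $r$ be a point of a smooth surface $X$ and let $D\geq0$ be a $\Q$-divisor.
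\begin{enumerate}[\normalfont (a)]
\item If $\mult_rD<1$, then $(X,D)$ is log canonical at $r$.
\item If $C\nsubseteq\Supp D$ is a smooth curve through $r$ and $(D\cdot C)_r<1$, then $(X,C+D)$ is log canonical at $r$.
\end{enumerate}
\end{lem}

\section{The family of rational surfaces}\label{sec:family}

Here we construct the family in Theorem \ref{thm:B}. The notation introduced in this section stays in force until the end of the paper.

\subsection{A del Pezzo surface with an $E_8$ point}

Give the variables $z,w,x,y$ the weights $1,1,2,3$, and consider
$$\overline V\coloneqq\{y^2=x^3+z^5w\}\subseteq\pr(1,1,2,3).$$
This is a del Pezzo surface of degree $1$ with $\OO_{\overline V}(-K_{\overline V})\simeq\OO_{\overline V}(1)$. Its only singular point is $(0:1:0:0)$, and it is of type $E_8$. The anticanonical pencil is spanned by $z$ and $w$ and has a single base point $o$. For $\lambda\in\C^*$, its member $\{w=\lambda z\}$ is the smooth elliptic curve $y^2=x^3+\lambda$ with origin $o$, and it avoids the singular point.

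Let $V\to\overline V$ be the minimal resolution, let $R=R_1\cup\dots\cup R_8$ be the exceptional locus, and set $h\coloneqq-K_V$ and $\Lambda\coloneqq\bigoplus_i\Z R_i$. The lattices $\Z h$ and $\Lambda$ are orthogonal and unimodular, and $\Pic(V)$ has rank $9$. Hence $\Pic(V)=\Z h\oplus\Lambda$.

Let $E$ be the component of $R$ which meets three others. The remaining components form three chains, of lengths $1$, $2$ and $4$. We define divisors $Z=\sum_im_iR_i$ and $Z'$ by the following coefficients, where each chain is listed starting from the curve next to $E$:
$$\begin{array}{c|c|c|cc|cccc}
 & E & \text{first} & \multicolumn{2}{c|}{\text{second}} & \multicolumn{4}{c}{\text{third}}\\ \hline
Z & 30 & 15 & 20 & 10 & 24 & 18 & 12 & 6\\
Z' & 135 & 68 & 91 & 46 & 110 & 84 & 57 & 29
\end{array}$$
One reads off from the table that
\begin{equation}\label{eq:Z}
Z\cdot E=-1,\qquad Z\cdot R_i=0\text{ for }R_i\neq E,\qquad Z^2=-30,
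\end{equation}
and
\begin{equation}\label{eq:Z'}
Z'\cdot R_i=-1\text{ for all }i,\qquad (Z')^2=-620,\qquad Z'\leq5Z.
\end{equation}

\subsection{Blowing up two points}

The chart $\{z=1\}$ of $\overline V$ is the affine plane with coordinates $x,y$, on which $w=y^2-x^3$. Let $A$ be its open subset where $y\neq0$ and $w\neq0$, and set
$$\mathcal P\coloneqq\{(p,q)\in A\times A\mid p\neq q\},\qquad\Delta\coloneqq\{(p,q)\in\mathcal P\mid w(p)=w(q)\}.$$
Then $\Delta$ is an irreducible divisor in the smooth fourfold $\mathcal P$. We set $U\coloneqq\mathcal P\setminus\Delta$.

Let $\mathcal Y\to\mathcal P$ be the blowup of $V\times\mathcal P$ along the two tautological sections. Its fibre $Y_t$ over $t=(p,q)$ is the blowup of $V$ at $p$ and $q$, with exceptional curves $e_p$ and $e_q$. We identify all the groups $\Pic(Y_t)$ with the lattice $\Z h\oplus\Lambda\oplus\Z e_p\oplus\Z e_q$. Every element of this lattice is the restriction of a line bundle on $\mathcal Y$. Set
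$$K\coloneqq-h+e_p+e_q,\qquad f_1\coloneqq h-e_p,\qquad f_2\coloneqq h-e_q,\qquad H\coloneqq f_1+f_2.$$
Then $K$ is the canonical class, and
\begin{equation}\label{eq:Kperp}
K^\perp=\Z f_1\oplus\Z f_2\oplus\Lambda,\qquad f_1^2=f_2^2=0,\qquad f_1\cdot f_2=1,\qquad H^2=2.
\end{equation}

If $t\in U$, let $F_1$ and $F_2$ be the strict transforms of the anticanonical curves through $p$ and $q$. They are smooth irreducible curves with classes $f_1$ and $f_2$. If $t\in\Delta$, let $\Gamma\in|{-}K|$ be the strict transform of the anticanonical curve through both points. Then $f_1=\Gamma+e_q$ has degree zero on $\Gamma$ and on $e_q$, and similarly for $f_2$. In either case $f_1$ and $f_2$ are nef. Thus $H$ is nef on every fibre.

The polarisation is provided by the following result.

\begin{thm}\label{thm:polarisation}
There is a rational number $0<\eps\leq10^{-3}$ such that the $\Q$-divisor
$$L\coloneqq H-\eps Z'$$
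has the following properties.
\begin{enumerate}[\normalfont (a)]
\item It is relatively ample over $U$.
\item If $t\in U$, if $D\equiv L$ is an effective $\Q$-divisor on $Y_t$ and if $r\in Y_t\setminus R$, then $\mult_rD\leq2$.
\end{enumerate}
\end{thm}

Both parts come from a pencil of curves in $|H|$.

\begin{lem}\label{lem:pencil}
Let $t\in U$ and let $r\in Y_t\setminus R$. There is a divisor $G\in|H|$ through $r$ such that each component $C$ of $G$ which is not contained in $R$ satisfies
$$H\cdot C>0\quad\text{and}\quad\mult_rC\leq H\cdot C.$$
\end{lem}

\begin{proof}
The sections $x,z^2,zw,w^2$ of $\OO_{\overline V}(2)$ span a linear system whose members through $p$ and $q$ form a pencil, because $w(p)\neq w(q)$. This gives a pencil in $|H|$, and we let $G$ be a member through $r$.

One member is $F_1+F_2$. It has the required properties, since the curves $F_i$ are smooth and $H\cdot F_i=1$. Every other member comes from a curve $\{x=\varphi(z,w)\}$, where $\varphi$ is a quadratic form. This curve is the double cover of $\pr^1$ given by
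\begin{equation}\label{eq:genus2}
y^2=\varphi^3+z^5w.
\end{equation}
It has multiplicity at most $2$ at each point, and it is smooth at $p$ and $q$ because $y\neq0$ there. Therefore $G$ is the sum of the strict transform $G'$ of \eqref{eq:genus2} and of a divisor supported on $R$. In particular, $H\cdot G'=2$ and $\mult_rG'\leq2$.

It remains to see that $G'$ is a prime divisor, that is, that the right hand side of \eqref{eq:genus2} is not a square. Otherwise, setting $z=1$, we find polynomials $\varphi,\psi\in\C[w]$ with $\deg\varphi\leq2$, $\deg\psi\leq3$ and $\psi^2-\varphi^3=w$. Differentiating gives $2\psi\psi'-3\varphi^2\varphi'=1$, and hence
$$2w\psi'-\psi=\varphi^2(3\psi\varphi'-2\psi'\varphi).$$
Since $\psi\neq0$, the left hand side is a non-zero polynomial of degree at most $3$. Thus $\deg\varphi\leq1$. But then $\varphi^3+w$ has odd degree and cannot be a square.
\end{proof}

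\begin{proof}[Proof of Theorem \ref{thm:polarisation}]
Let $t\in U$ and let $C\nsubseteq R$ be an irreducible curve on $Y_t$. Choose $r\in C\setminus R$ and a divisor $G$ as in Lemma \ref{lem:pencil}. Whether or not $C$ is a component of $G$, we obtain $H\cdot C>0$.

Let $\overline{\mathcal Y}$ be the blowup of $\overline V\times\mathcal P$ along the two sections. The class $H$ is the pullback of a line bundle on $\overline{\mathcal Y}$. By the previous paragraph and the Nakai--Moishezon criterion, this line bundle is ample on every fibre over $U$, hence it is relatively ample over $U$. By \eqref{eq:Z'}, the divisor $-Z'$ is relatively ample for $\mathcal Y\to\overline{\mathcal Y}$. So (a) holds for all sufficiently small rational $\eps>0$.

For (b), note that $D+\eps Z'\equiv H$ is effective and agrees with $D$ near $r$. Let $G$ be as in Lemma \ref{lem:pencil}, with components $C_i$. Write $D+\eps Z'=\sum_ia_iC_i+D'$, where $D'\geq0$ contains none of the $C_i$. Since $r\in G$, we have
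$$\mult_rD'\leq D'\cdot G=2-\sum_ia_i\,H\cdot C_i.$$
For each $i$ we have $\mult_rC_i\leq H\cdot C_i$, where both sides vanish if $C_i\subseteq R$. Adding up gives $\mult_rD\leq2$.
\end{proof}

From now on we fix such a number $\eps$.

\section{An irrational nef class}\label{sec:nef}

We now study the class
$$\xi\coloneqq H-\frac1{\sqrt{15}}Z.$$
By \eqref{eq:Z} and \eqref{eq:Kperp} it satisfies $\xi^2=0$, and it belongs to the set
$$\mathcal N\coloneqq\{\zeta\in K^\perp\otimes\R\mid\zeta^2\geq0,\ \zeta\cdot H\geq0,\ \zeta\cdot R_i\geq0\text{ for all }i\}.$$
Our goal is the following theorem.

\begin{thm}\label{thm:nef}
\begin{enumerate}[\normalfont (a)]
\item If $t\in U$ is very general, then every class in $\mathcal N$ is nef on $Y_t$.
\item The set of points $t\in U$ such that $\xi$ is not nef on $Y_t$ is Zariski dense in $U$.
\end{enumerate}
\end{thm}

We deduce both parts from the fibres over $\Delta$, although $L$ is not ample on them. For $t=(p,q)\in\Delta$, we view $p$ and $q$ as points of the elliptic curve $\Gamma\subseteq Y_t$ with origin $o$. Since $\Gamma$ is disjoint from $R$, for $a,b\in\Z$ and $v\in\Lambda$ we have
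\begin{equation}\label{eq:period}
\OO_\Gamma(af_1+bf_2+v)\simeq\OO_\Gamma\big(a(o-p)+b(o-q)\big).
\end{equation}
This line bundle is trivial if and only if $ap+bq=0$ in the group $\Gamma$.

\begin{lem}\label{lem:independent}
Let $t=(p,q)\in\Delta$ be such that $p$ and $q$ are linearly independent over $\Z$ in $\Gamma$. Then every class in $\mathcal N$ is nef on $Y_t$.
\end{lem}

\begin{proof}
Let $\zeta\in\mathcal N$ and let $C$ be an irreducible curve. If $C^2\geq0$, then $\zeta\cdot C\geq0$ by Lemma \ref{lem:positivecone}. If $C=\Gamma$, then $\zeta\cdot C=0$. In the remaining cases Lemma \ref{lem:negative} applies.

Suppose that $C^2=-1$ and $C\cdot\Gamma=1$. As $\Gamma^2=-1$, the effective class $C+\Gamma$ has square zero. Lemma \ref{lem:positivecone} then gives $\zeta\cdot C=\zeta\cdot(C+\Gamma)\geq0$.

Suppose that $C^2=-2$ and $C\cap\Gamma=\emptyset$. By \eqref{eq:Kperp} we may write $C\sim af_1+bf_2+v$ with $v\in\Lambda$, and $\OO_\Gamma(C)$ is trivial. Thus $a=b=0$ by \eqref{eq:period}. It follows that $C$ is orthogonal to $h$, $e_p$ and $e_q$, so it is contracted to a point of $\overline V$ and is one of the curves $R_i$. Hence $\zeta\cdot C\geq0$ by the definition of $\mathcal N$.
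\end{proof}

Next we produce the classes which will be negative on $\xi$.

\begin{lem}\label{lem:roots}
There are classes $\rho_j=n_jH+v_j$ for $j\geq1$, where $v_j\in\Lambda$ and the $n_j$ are positive integers tending to infinity, such that
$$\rho_j^2=-2,\qquad K\cdot\rho_j=0,\qquad\xi\cdot\rho_j<0.$$
\end{lem}

\begin{proof}
Consider the endomorphism of the Picard lattice given by
$$\gamma(\zeta)\coloneqq\zeta+(\zeta\cdot H)(15H-4Z)+(\zeta\cdot Z)(4H-Z).$$
It is the identity on the orthogonal complement of $H$ and $Z$, and
$$\gamma(H)=31H-8Z,\qquad\gamma(Z)=31Z-120H.$$
From $H^2=2$, $Z^2=-30$ and $H\cdot Z=0$ we see that $\gamma$ is an isometry. It fixes $K$ and maps $\Z H\oplus\Lambda$ into itself. Set $\theta\coloneqq31+8\sqrt{15}$ and $\xi'\coloneqq H+Z/\sqrt{15}$. Then $\gamma(\xi)=\theta\xi$ and $\gamma(\xi')=\theta^{-1}\xi'$.

Let $\rho_j\coloneqq-\gamma^j(E)$. Then $\rho_j^2=-2$ and $K\cdot\rho_j=0$, and we may write $\rho_j=n_jH+v_j$ with $n_j\in\Z$ and $v_j\in\Lambda$. Since $E\cdot\xi=-E\cdot\xi'=1/\sqrt{15}$, we have
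$$\rho_j\cdot\xi=-\frac{\theta^{-j}}{\sqrt{15}}\qquad\text{and}\qquad\rho_j\cdot\xi'=\frac{\theta^j}{\sqrt{15}}.$$
Finally, $2H=\xi+\xi'$ gives $4n_j=(\theta^j-\theta^{-j})/\sqrt{15}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nef}]
As $\C$ is uncountable, there is a point $t_0\in\Delta$ as in Lemma \ref{lem:independent}. Each rational class which is ample on $Y_{t_0}$ is ample over a non-empty open subset of $\mathcal P$ by \cite[Theorem 1.2.17]{Laz04}. There are countably many such classes, so every nef class on $Y_{t_0}$ is nef on a very general fibre. This proves (a).

For (b) we consider the loci
$$\Theta_j\coloneqq\{t\in\mathcal P\mid H^0(Y_t,\rho_j)\neq0\},$$
where $\rho_j$ are the classes from Lemma \ref{lem:roots}. If $t\in\Theta_j$, then $\xi$ is not nef on $Y_t$. So it is enough to show that every non-empty open subset of $U$ meets one of the $\Theta_j$.

\medskip

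\emph{Step 1.}
We claim that $\Theta_j$ is closed, does not contain $\Delta$, and has pure codimension one if it is not empty.

On every fibre we have $\chi(\rho_j)=1+\frac12\rho_j\cdot(\rho_j-K)=0$. We also have $h^2(\rho_j)=h^0(K-\rho_j)=0$, because $H$ is nef and $H\cdot(K-\rho_j)=-2n_j<0$. By cohomology and base change, the fibrewise cohomology of $\rho_j$ is therefore computed, locally on $\mathcal P$, by a map between two free modules of the same rank. The set $\Theta_j$ is locally the zero locus of its determinant. Since $\xi$ is nef on $Y_{t_0}$, we have $t_0\notin\Theta_j$, and the claim follows from the irreducibility of $\mathcal P$.

\medskip

\emph{Step 2.}
We claim that $\Theta_j$ contains the set
$$\Delta_j\coloneqq\{(p,q)\in\Delta\mid n_j(p+q)=0\text{ in }\Gamma\}.$$

Let $t\in\Delta_j$. The line bundle $\OO_\Gamma(\rho_j)$ is trivial by \eqref{eq:period}, so there is an exact sequence
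$$0\to\OO_{Y_t}(K+\rho_j)\to\OO_{Y_t}(\rho_j)\to\OO_\Gamma\to0.$$
Suppose that $h^0(\rho_j)=0$. Then $h^0(K+\rho_j)=0$. Moreover, $h^2(K+\rho_j)=h^0(-\rho_j)=0$ since $H\cdot\rho_j>0$, and $\chi(K+\rho_j)=0$ by Riemann--Roch. Thus $h^1(K+\rho_j)=0$. But then the non-zero sections of $\OO_\Gamma$ lift to sections of $\rho_j$, which is absurd.

\medskip

\emph{Step 3.}
We finish the proof of (b).

Fix $p\in A$. As $n_j$ tends to infinity, there are infinitely many points $q$ on the anticanonical curve through $p$ such that $n_j(p+q)=0$ for some $j$. Hence $\bigcup_j\Delta_j$ is dense in every fibre of the first projection $\Delta\to A$, and so it is dense in $\Delta$.

Let $U'\subseteq U$ be a non-empty open subset. Write $\mathcal P\setminus U'=\Delta\cup\Xi$, where $\Xi$ is closed and does not contain $\Delta$. By the previous paragraph there exist $j$ and a point $t_1\in\Delta_j\setminus\Xi$. By Steps 1 and 2, some component $\Theta$ of $\Theta_j$ passes through $t_1$, and it is a prime divisor different from $\Delta$. Then $\Theta$ is contained neither in $\Delta$ nor in $\Xi$, so it meets $U'$.
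\end{proof}

\section{Volumes along the trivalent curve}\label{sec:volumes}

For $t\in U$, write $T(t)$ and $S(t)$ for the invariants $T(L;E)$ and $S(L;E)$ computed on $Y_t$, and set
$$T_0\coloneqq2\sqrt{15}-135\eps.$$
We translate Theorem \ref{thm:nef} into the following statement about these invariants.

\begin{thm}\label{thm:volumes}
There is an irrational number $S_0\in\Q(\sqrt{15})$ with $S_0>5$ such that:
\begin{enumerate}[\normalfont (a)]
\item $T(t)\geq T_0$ and $S(t)\geq S_0$ for all $t\in U$,
\item $T(t)=T_0$ and $S(t)=S_0$ for very general $t\in U$,
\item $T(t)>T_0$ and $S(t)>S_0$ whenever $\xi$ is not nef on $Y_t$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1.}
We first decompose $L-sE$ along $R$, for $s\geq0$. Nothing in this step depends on $t$.

There is a unique effective $\R$-divisor $N_s$ supported on $R$ such that the class $P_s\coloneqq L-sE-N_s$ satisfies
\begin{equation}\label{eq:relZariski}
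P_s\cdot R_i\geq0\text{ for all }i\qquad\text{and}\qquad P_s\cdot N_s=0.
\end{equation}
Indeed, these conditions say that $N_s$ minimises the strictly convex function $N\mapsto2(L-sE)\cdot N-N^2$ on the cone of effective divisors supported on $R$.

Let $I$ be a set of components of $R$. Requiring that $N_s$ be supported on $I$ and that $P_s$ be orthogonal to $I$ determines $N_s$ as an affine function of $s$ with rational coefficients. The remaining conditions are linear inequalities in $s$ with rational coefficients. Therefore $s\mapsto P_s$ is piecewise affine, with rational coefficients and finitely many breakpoints, all of them rational.

If $0\leq s\leq15\eps$, then \eqref{eq:Z'} and \eqref{eq:relZariski} give
$$P_s^2=(L-sE)^2-N_s^2\geq2-620\eps^2-2s\eps-2s^2>0.$$
If $s\geq15\eps$, set $u\coloneqq(s+135\eps)/30$, so that $u\geq5\eps$. The divisor $uZ-\eps Z'-sE$ does not contain $E$, and it is effective by \eqref{eq:Z'}. By \eqref{eq:Z} it satisfies the conditions defining $N_s$. Hence
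\begin{equation}\label{eq:Ps}
P_s=H-uZ\qquad\text{and}\qquad P_s^2=2-30u^2\qquad\text{for }s\geq15\eps.
\end{equation}
In particular, $P_{T_0}=\xi$, and $P_s^2>0$ for $0\leq s<T_0$. As $P_s\cdot H=2$ and $P_s\cdot K=0$, we conclude that $P_s\in\mathcal N$ for $0\leq s\leq T_0$.

\medskip

\emph{Step 2.}
We define
$$S_0\coloneqq\frac1{L^2}\int_0^{T_0}P_s^2\,ds$$
and check its properties. The integral over $[0,15\eps]$ is rational by Step 1. By \eqref{eq:Ps}, the integral over $[15\eps,T_0]$ equals
$$30\int_{5\eps}^{1/\sqrt{15}}(2-30u^2)\,du=\frac{40}{\sqrt{15}}-300\eps+300(5\eps)^3.$$
Thus $S_0$ is an irrational element of $\Q(\sqrt{15})$. Since $0<L^2<2$ and $\eps\leq10^{-3}$, we also get $S_0>20/\sqrt{15}-150\eps>5$.

\medskip

\emph{Step 3.}
Let $t\in U$. For $0\leq s\leq T_0$, Lemma \ref{lem:positivecone} gives
\begin{equation}\label{eq:vol}
\vol(L-sE)\geq\vol(P_s)\geq P_s^2
\end{equation}
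on $Y_t$, and this proves (a).

If $t$ is very general, then $P_s$ is nef for $0\leq s\leq T_0$ by Theorem \ref{thm:nef}(a). So $L-sE=P_s+N_s$ is the Zariski decomposition, and equality holds in \eqref{eq:vol}. For $s>T_0$ the class $L-sE$ is not pseudoeffective, because $\xi$ is nef and $(L-sE)\cdot\xi=(T_0-s)/\sqrt{15}<0$. This proves (b).

If $\xi$ is not nef on $Y_t$, then it is big by Lemma \ref{lem:positivecone}. Hence $L-T_0E=\xi+N_{T_0}$ is big, and so is $L-sE$ for all $s$ slightly larger than $T_0$. Together with \eqref{eq:vol}, this proves (c).
\end{proof}

\section{Log canonical thresholds}\label{sec:lct}

It remains to show that $E$ computes both thresholds. We treat the surfaces $Y_t$ and their double covers at the same time.

We call a morphism $\pi\colon X\to Y_t$ \emph{admissible} if it is either the identity, or a double cover branched along a smooth ample divisor which meets $R$ transversally and avoids the nodes of $R$. Then $X$ is a smooth projective surface. Each divisor $\widetilde R_i\coloneqq\pi^*R_i$ is a smooth irreducible curve, and their union $\widetilde R$ has simple normal crossings. We write $\widetilde E\coloneqq\pi^*E$.

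\begin{thm}\label{thm:optimal}
Let $t\in U$ and let $\pi\colon X\to Y_t$ be admissible. Then
$$\alpha(X,\pi^*L)=\frac1{T(t)}\qquad\text{and}\qquad\delta(X,\pi^*L)=\frac1{S(t)}.$$
\end{thm}

The shape of the $E_8$ diagram enters through the following lemma.

\begin{lem}\label{lem:E8}
Let $W=\sum_ic_iR_i$ be an effective $\R$-divisor such that $\nu_i\coloneqq-W\cdot R_i\geq0$ for all $i$, and let $c$ be the coefficient of $E$ in $W$. Then:
\begin{enumerate}[\normalfont (a)]
\item $\nu_i\leq c/m_i\leq c/6$ for all $i$,
\item $c_i\leq\frac56c$ whenever $R_i\neq E$,
\item if $R_i$ and $R_j$ are distinct and meet, and if $m_i>m_j$, then $c_j+2\nu_i\leq\frac{13}{15}c$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:Z} we have $\sum_im_i\nu_i=-W\cdot Z=c$, which gives (a).

Consider one of the three chains, of length $k\in\{1,2,4\}$. Let $b_1,\dots,b_k$ be the coefficients of $W$ along it, starting from the free end, and put $b_0\coloneqq0$ and $b_{k+1}\coloneqq c$. The inequalities $\nu_i\geq0$ say that the sequence $b_0,\dots,b_{k+1}$ is concave. In particular, $b_k\geq\frac k{k+1}c$.

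Set $\nu\coloneqq-W\cdot E$. Then $\nu$ equals $2c$ minus the sum of the coefficients of the three neighbours of $E$. We apply the last inequality to the other two chains. Since $\frac12+\frac23+\frac45=\frac{59}{30}$, we obtain
\begin{equation}\label{eq:neighbour}
b_k+\nu\leq\Big(\frac1{30}+\frac k{k+1}\Big)c\leq\frac56c.
\end{equation}
Thus $b_{k+1}-b_k\geq c/6$, and by concavity all the consecutive differences of the sequence are at least $c/6$. This gives (b), and it also shows that $b_l\leq\frac23c$ for $l<k$.

Now we prove (c). If $R_i=E$, then \eqref{eq:neighbour} and (a) give
$$c_j+2\nu_i\leq\frac56c+\frac1{30}c=\frac{13}{15}c.$$
If $R_i\neq E$, then $R_j$ is not a neighbour of $E$, and $m_i\geq12$. So $c_j+2\nu_i\leq\frac23c+\frac16c=\frac56c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Let $d\in\{1,2\}$ be the degree of $\pi$. Pulling back by $\pi$ multiplies all volumes by $d$. Hence
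$$T(\pi^*L;\widetilde E)=T(t)\qquad\text{and}\qquad S(\pi^*L;\widetilde E)=S(t)>5,$$
where the inequality comes from Theorem \ref{thm:volumes}. Let $D\sim_\Q\pi^*L$ be an effective $\Q$-divisor, and set
$$a\coloneqq\ord_{\widetilde E}D\qquad\text{and}\qquad\kappa\coloneqq\max\{a,5\}.$$
By Lemma \ref{lem:criterion} it suffices to show that the pair $(X,\frac1\kappa D)$ is log canonical at every point $r\in X$.

\medskip

\emph{Step 1.}
Assume that $r\notin\widetilde R$. We have
$$\mult_rD\leq\mult_{\pi(r)}\pi_*D.$$
This is clear if $\pi$ is \'etale at $r$. If $r$ is a ramification point, let $\iota$ be the covering involution. Then $\pi^*\pi_*D=D+\iota^*D$ has multiplicity $2\mult_rD$ at $r$, while pulling back by $\pi$ at most doubles the multiplicity.

Since $\pi_*D\equiv dL$, Theorem \ref{thm:polarisation}(b) now gives $\mult_rD\leq2d\leq4<\kappa$. We conclude by Lemma \ref{lem:lc}(a).

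\medskip

\emph{Step 2.}
Assume that $r\in\widetilde R$. Write $D=\sum_ia_i\widetilde R_i+D'$, where $D'\geq0$ contains no component of $\widetilde R$, and set
$$W\coloneqq\eps Z'+\sum_ia_iR_i.$$
Then $D'\equiv\pi^*(H-W)$, and therefore $-d\,W\cdot R_i=D'\cdot\widetilde R_i\geq0$ for all $i$. So Lemma \ref{lem:E8} applies to $W$. With its notation, we have $a_i\leq c_i$ and $D'\cdot\widetilde R_i\leq2\nu_i$, and
\begin{equation}\label{eq:c}
c=a+135\eps<\frac{15}{13}\kappa.
\end{equation}
By Lemma \ref{lem:E8}(b), this implies that $a_i\leq\kappa$ for all $i$.

Among the components of $\widetilde R$ through $r$, let $\widetilde R_i$ be the one with the largest $m_i$. Set $D''\coloneqq D-a_i\widetilde R_i$. If no other component passes through $r$, then Lemma \ref{lem:E8}(a) gives $(D''\cdot\widetilde R_i)_r\leq2\nu_i\leq c/3$. If a second component $\widetilde R_j$ passes through $r$, then Lemma \ref{lem:E8}(c) gives
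$$(D''\cdot\widetilde R_i)_r\leq a_j+2\nu_i\leq\frac{13}{15}c.$$
In both cases $(D''\cdot\widetilde R_i)_r<\kappa$ by \eqref{eq:c}. Hence the pair $(X,\widetilde R_i+\frac1\kappa D'')$ is log canonical at $r$ by Lemma \ref{lem:lc}(b). As $a_i\leq\kappa$, so is the pair $(X,\frac1\kappa D)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

We begin by observing that the third property in Theorem \ref{thm:A} is a formal consequence of the first two.

\begin{lem}\label{lem:formal}
Let $\mathcal X\to\Sigma$ be a smooth polarised family over a smooth irreducible variety. If it has properties \textup{(a)} and \textup{(b)} of Theorem \ref{thm:A}, then it has property \textup{(c)}.
\end{lem}

\begin{proof}
Let $\Sigma'\subseteq\Sigma$ be a non-empty open subset and let $\eta>0$. The points of $\Sigma'$ at which $\alpha>\alpha_0-\eta$ form an open set by Theorem \ref{thm:lsc}, and this set is not empty by (a). By (b), it contains a point at which $\alpha<\alpha_0$. So $\alpha$ takes a value in the interval $(\alpha_0-\eta,\alpha_0)$ on $\Sigma'$, for every $\eta>0$. The argument for $\delta$ is identical.
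\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We restrict the family $\mathcal Y$ to $U$, and we polarise it by the divisor $L$ from Theorem \ref{thm:polarisation}. Set $\alpha_0\coloneqq1/T_0$ and $\delta_0\coloneqq1/S_0$. By Theorem \ref{thm:optimal}, the thresholds of $(Y_t,L)$ are $1/T(t)$ and $1/S(t)$. Thus (a) follows from Theorem \ref{thm:volumes}(a)(b), and (b) follows from Theorems \ref{thm:nef}(b) and \ref{thm:volumes}(c). Lemma \ref{lem:formal} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
\emph{Step 1.}
We first treat the case $n=2$.

Choose a positive integer $k$ such that $kL$ is integral, the line bundle $\mathcal A\coloneqq\OO_{\mathcal Y}(kL-K)$ is relatively very ample over $U$, and $\mathcal A^{\otimes2}$ has no higher cohomology on the fibres over $U$. The spaces $H^0(Y_t,\mathcal A^{\otimes2})$ then form a vector bundle on $U$. Let $\Sigma$ be the open subset of its total space consisting of the pairs $\sigma=(t,s)$ such that the zero scheme of $s$ is a smooth curve which meets $R$ transversally and avoids the nodes of $R$. The variety $\Sigma$ is smooth and irreducible. The projection $\Sigma\to U$ is open, and it is surjective by Bertini's theorem.

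The tautological section defines a double cover $\mathcal X$ of $\mathcal Y\times_U\Sigma$, which is smooth and projective over $\Sigma$. Over each point $\sigma=(t,s)$ it restricts to an admissible double cover $\pi\colon X_\sigma\to Y_t$, and
$$\OO_{X_\sigma}(K_{X_\sigma})\simeq\pi^*\big(\OO_{Y_t}(K)\otimes\mathcal A\big)\simeq\pi^*\OO_{Y_t}(kL).$$
Thus $K_{X_\sigma}$ is ample, and Theorem \ref{thm:optimal} gives
\begin{equation}\label{eq:final}
\alpha(X_\sigma,K_{X_\sigma})=\frac1{kT(t)}\qquad\text{and}\qquad\delta(X_\sigma,K_{X_\sigma})=\frac1{kS(t)}.
\end{equation}
Set $\alpha_0\coloneqq1/(kT_0)$ and $\delta_0\coloneqq1/(kS_0)$. A very general point of $\Sigma$ lies over a very general point of $U$, and the preimage of a dense subset of $U$ is dense in $\Sigma$. So (a) and (b) follow from Theorems \ref{thm:nef}(b) and \ref{thm:volumes}, and (c) follows from Lemma \ref{lem:formal}.

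\medskip

\emph{Step 2.}
Now let $n\geq3$. Fix a smooth curve $C$ of genus $2$. Since $\deg K_C=2$, we have $\alpha(C,K_C)=\frac12$ and $\delta(C,K_C)=1$. The fibres of the family $\mathcal X\times C^{n-2}\to\Sigma$ have dimension $n$ and ample canonical class. Both numbers in \eqref{eq:final} are smaller than $\frac15$, because $T(t)\geq S(t)>5$. By Theorem \ref{thm:product}, the canonical class of $X_\sigma\times C^{n-2}$ therefore has the same thresholds as that of $X_\sigma$, and the theorem follows from Step 1.
\end{proof}

\end{document}
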